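\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \eps{\epsilon}
\def \re{{\rm Re}}
\def \im{{\rm Im}}

\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{\bf NONLINEAR RELATIONS AMONG CP ASYMMETRIES}
\centerline{\bf IN $B$ DECAYS BEYOND THE U-SPIN LIMIT}
\bigskip
\begin{quote}
Searches for linear combinations of CP rate asymmetries in $B$ decays to charged
mesons which survive first order U-spin breaking have given negative results.
We show that nonlinear relations do survive. The six $B^0$ and $B_s$ decays to
charged $\rho$ and $K^*$ pairs obey exactly four such relations. They are cubic
in the CP rate differences and need no hadronic or CKM input. For the six decays
to charged pions and kaons no equality survives, even with time-dependent
measurements, but a sharp inequality does. For any system of $2n\ge4$ U-spin
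doublets with $k$ interfering amplitudes per channel, relations among CP rate
differences hold through order $n-1$ if and only if $k$ exceeds the Catalan number
$C_n$. No higher order is possible. We count all relations at every order for
$k\ge C_n$. Four relations among partial waves of four-body decays to charged pions
and kaons are free of both first and second order breaking.
\end{quote}

\leftline{PACS numbers: 11.30.Er, 11.30.Hv, 13.25.Hw, 14.40.Nd}
\bigskip

\section{Introduction}

In the limit $m_d=m_s$ the CP rate difference of a $B$ decay changes sign when all
$d$ and $s$ quarks are interchanged~\cite{Gronau:2000}. This consequence of U-spin
and of the unitarity of the Cabibbo-Kobayashi-Maskawa (CKM) matrix tests the origin
of CP violation without a calculation of hadronic amplitudes. Symmetry-limit
relations of this kind are also known for partial waves and angular
moments~\cite{Geng}. Their accuracy is limited by corrections linear in a parameter
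$\eps\propto m_s-m_d$, typically $0.2$--$0.3$.

Gronau asked whether several asymmetries can be combined so that these corrections
cancel~\cite{Gronau:2013}. He found that no linear combination achieves this in the
six $B^0$ and $B_s$ decays to two charged pions or kaons, or in the four three-body
$B^+$ decays to these mesons. Grossman, Ligeti and Robinson extended the search to
flavor SU(3) in $B\to PP$ and $B\to PV$, where $P$ and $V$ are pseudoscalar and
vector mesons~\cite{GLR}. With singlet-octet mixing included, only isospin
relations survived. First order breaking also spoils the known asymmetry relations
in four-body bottom baryon decays~\cite{fourbody}.

Much more survives at the level of amplitudes. For a system of $2n$ doublets,
counting the weak Hamiltonian as one of them, amplitude sum rules persist through
order $\eps^{n-1}$~\cite{GGS,Explore}. However, they involve relative phases between
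different channels, which are not measured. Recent work on observables has
concentrated on sum rules linear in rates from which a single CKM factor can be
divided out, as in charm decays~\cite{GGPS,FlaSR}. Direct CP asymmetries arise from
the interference of two terms with different CKM factors.

The purpose of this Letter is to answer Gronau's question without the restriction
to linear combinations or to first order. We say that a relation holds
{\em through order $p$} if it is violated only at ${\cal O}(\eps^{p+1})$. Our main
result is the following theorem, whose terms are defined in Sec.~\ref{sec:matrix}.

{\em Consider a system of decays involving $2n\ge4$ U-spin doublets and any number
of singlets, with $k$ interfering amplitudes in each channel, and let
$C_n=\binom{2n}{n}/(n+1)$. Relations among CP rate differences holding through order
$n-1$ exist if and only if $k>C_n$. None holds through order $n$. For $k\ge C_n$ and
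$0\le p\le n-1$, the number of independent relations holding through order $p$ is}
\beq\label{count}
R_p=4k\binom{2n}{n-p-1}-4\left[\binom{2n}{n}-\binom{2n}{p}\right]~.
\eeq
In particular $R_{n-1}=4(k-C_n)$. Thus CP asymmetries alone reach the same order as
the best amplitude sum rule.

Two ingredients come from earlier work. The cancellation of first order terms in
quantities even under $d\leftrightarrow s$ was noted for CP rate differences in
Ref.~\cite{Gronau:2013}, and was formulated for general linear or nonlinear
relations in Ref.~\cite{GGPS}. The use of an amplitude triangle to constrain
polarization matrices goes back to isospin analyses of scattering~\cite{DMM}.
Section~\ref{sec:first} gives explicit relations for two-body decays,
Sec.~\ref{sec:higher} proves the theorem, and Sec.~\ref{sec:multi} applies it to
multibody decays.

\section{CP rate differences for interfering amplitudes\label{sec:matrix}}

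Let a decay be described by a column $A$ of $k$ amplitudes whose relative phases are
measurable, such as polarization amplitudes or partial waves. The column $\bar A$
describes the CP-conjugate decay in the CP-conjugate basis. We absorb square roots
of phase space factors in the amplitudes and define
\beq\label{Delta}
\Delta\equiv\bar A\bar A^\dagger-AA^\dagger~.
\eeq
The diagonal entries of this Hermitian matrix are ordinary CP rate differences, and
the others are CP differences of interference terms. We use the name CP rate
differences for all of them. They do not involve the overall phase of $\bar A$
relative to $A$, or any phase between different channels.

For a $\bar b\to\bar q$ transition, $q=d,s$, one has
\beq
(A,\bar A)=(A^u,A^c)\,\Lambda_q~,\qquad
\Lambda_q=\begin{pmatrix}\lambda^q_u&\lambda^{q*}_u\\
\lambda^q_c&\lambda^{q*}_c\end{pmatrix}~,\qquad
\lambda^q_i=V^*_{ib}V_{iq}~,
\eeq
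where $A^u$ and $A^c$ are columns of hadronic matrix elements. With
$\eta\equiv{\rm diag}(-1,1)$ and $J_q\equiv\im(\lambda_u^{q*}\lambda_c^q)$,
\beq
\Lambda_q\eta\Lambda_q^\dagger=2iJ_q\begin{pmatrix}0&1\\-1&0\end{pmatrix}~,
\qquad\det\Lambda_q=-2iJ_q~.
\eeq
Unitarity gives $J_s=-J_d\ne0$~\cite{Jarlskog}, so that
$G\equiv\Lambda_d^{-1}\Lambda_s$ obeys
\beq\label{G}
G\eta G^\dagger=-\eta~,\qquad\det G=-1~.
\eeq
To every channel, of either type, we assign the $k\times2$ matrix
$M\equiv(A^u,A^c)\Lambda_d$. It has the U-spin properties of the hadronic matrix
elements, and
\beq\label{M}
\begin{array}{lll}
\Delta S=0:\quad&(A,\bar A)=M~,\quad&\Delta=+M\eta M^\dagger~,\\
\Delta S=1:&(A,\bar A)=MG~,&\Delta=-M\eta M^\dagger~.
\end{array}
\eeq

The matrix $\Delta$ is unchanged by the U(1,1) transformations
\beq\label{gauge}
M\to M\,e^{iH\eta}~,\qquad H=H^\dagger~,
\eeq
which have four real parameters in each channel. When $M$ has rank two, nothing else
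is lost locally. Indeed, suppose that
$\delta M\eta M^\dagger+M\eta\,\delta M^\dagger=0$. Acting on vectors annihilated by
$M^\dagger$ shows that $\delta M^\dagger$ annihilates them too. Hence
$\delta M=MX$ with $X\eta+\eta X^\dagger=0$, that is, $X=iH\eta$. The map
$M\mapsto\Delta$ therefore has constant rank $4k-4$, and its level sets are locally
the orbits (\ref{gauge}).

If CP-averaged rates are also used, the only unobservable transformations are
separate rephasings of $A$ and $\bar A$. By (\ref{G}) and (\ref{M}) they correspond
to $H\in{\mathfrak t}_d$ for $\Delta S=0$ and to $H\in{\mathfrak t}_s$ for
$\Delta S=1$. Here ${\mathfrak t}_d$ is the space of real diagonal matrices and
${\mathfrak t}_s=G{\mathfrak t}_dG^\dagger$. Both spaces contain $\eta$. They could
coincide only if each column of $G$ had a single nonzero entry, which is excluded by
$|\lambda^s_u/\lambda^s_c|\ne|\lambda^d_u/\lambda^d_c|$. Thus
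\beq\label{three}
\dim({\mathfrak t}_d+{\mathfrak t}_s)=3~.
\eeq

Nonlinear relations have to be counted with some care, since the square of any
symmetry-limit relation is trivially ${\cal O}(\eps^2)$. Let $M_0$ denote a set of
U-spin symmetric amplitudes for all channels. Consider real analytic functions $F$
of the observables, defined near their values at $M_0$, such that
$F={\cal O}(\eps^{p+1})$ for all symmetry-limit amplitudes near $M_0$ and all
U-spin breaking matrix elements. {\em We call $F$ a relation if its differential with
respect to the amplitudes is nonzero at $M_0$, and we call relations independent if
these differentials are linearly independent.} This excludes products of relations,
as well as identities which hold for arbitrary amplitudes. Counts refer to generic
$M_0$, that is, to $M_0$ outside a proper algebraic subset. A nonzero differential
stays nonzero nearby, so the absence of relations at generic points implies their
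absence everywhere.

As in Ref.~\cite{Gronau:2013}, we work to lowest order in the weak interaction and
assume that amplitudes can be expanded in $\eps$. We make no use of factorization
and neglect no decay topology.

\section{$B^0$ and $B_s$ decays to two charged mesons\label{sec:first}}

The systems in Table~\ref{tab:modes} involve four doublets. Each consists of three
U-spin reflected pairs of channels, whose matrices $M$ we denote by $m^d$ and $m^s$
with $m=a,b,c$. The first order decomposition of Ref.~\cite{Gronau:2013} applies to
each of the $k$ amplitudes, and may be written as
\beq\label{first}
m^d=m+\eps m'+{\cal O}(\eps^2)~,\qquad m^s=m-\eps m'+{\cal O}(\eps^2)~,
\qquad a=b-c~.
\eeq
The five matrices $b,c,a',b',c'$ are arbitrary. First order terms cancel in
\beq\label{Sigma}
\Sigma_m\equiv\frac12\left(\Delta^d_m-\Delta^s_m\right)
=m\eta m^\dagger+{\cal O}(\eps^2)~.
\eeq

\begin{table}
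\caption{Three systems of four doublets. In the last column, parentheses mark the
pair of mesons which is expanded in partial waves.\label{tab:modes}}
\begin{center}
\begin{tabular}{c l l l}\hline\hline
&Pseudoscalars&Vectors&Three-body decays\\ \hline
$a^d$&$B_s\to\pi^+K^-$&$B_s\to\rho^+K^{*-}$&$B^+\to\pi^+(\pi^+\pi^-)$\\
$a^s$&$B^0\to K^+\pi^-$&$B^0\to K^{*+}\rho^-$&$B^+\to K^+(K^+K^-)$\\ \hline
$b^d$&$B^0\to\pi^+\pi^-$&$B^0\to\rho^+\rho^-$&$B^+\to\pi^+(K^+K^-)$\\
$b^s$&$B_s\to K^+K^-$&$B_s\to K^{*+}K^{*-}$&$B^+\to K^+(\pi^+\pi^-)$\\ \hline
$c^d$&$B^0\to K^+K^-$&$B^0\to K^{*+}K^{*-}$&$B^+\to K^+(\pi^+K^-)$\\
$c^s$&$B_s\to\pi^+\pi^-$&$B_s\to\rho^+\rho^-$&$B^+\to\pi^+(K^+\pi^-)$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The three matrices $\Sigma_m$ obey no linear relation. The choices $c=0$, $b=0$ and
$b=c$ give $(\Sigma_a,\Sigma_b,\Sigma_c)=(X,X,0)$, $(X,0,X)$ and $(0,X,X)$, where
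the possible $X$ span all Hermitian matrices. However, the triangle $a=b-c$ implies
$b\eta c^\dagger+c\eta b^\dagger=\Sigma_b+\Sigma_c-\Sigma_a+{\cal O}(\eps^2)$.
For every real $t$ it follows that
\beq\label{pencil}
\Sigma(t)\equiv(1+t)\Sigma_b+t(1+t)\Sigma_c-t\Sigma_a
=(b+tc)\,\eta\,(b+tc)^\dagger+{\cal O}(\eps^2)~.
\eeq
The leading term has rank at most two, because a decay amplitude contains only two
CKM structures.

Consider the decays to two vector mesons, for which $k=3$. The matrices $\Delta$
are given by the magnitudes and relative phases of the three transversity amplitudes
of $B$ and of $\bar B$. These are obtained from flavor-tagged angular distributions
once the usual discrete ambiguity is resolved. Since a $3\times3$ matrix of rank
two is singular,
\beq\label{cubic}
\det\left[(1+t)\Sigma_b+t(1+t)\Sigma_c-t\Sigma_a\right]={\cal O}(\eps^2)~.
\eeq
{\em These are relations among CP rate differences alone which are free of first
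order U-spin breaking.} For instance,
$\det(2\Sigma_b+2\Sigma_c-\Sigma_a)={\cal O}(\eps^2)$.

Let us check that four of them are independent. Take $b=({\bf e}_1,{\bf e}_2)$ and
$c=({\bf e}_2,{\bf e}_3)$, where ${\bf e}_i$ are unit columns. The adjugate of
$\Sigma(t)$ at this symmetric point is $-vv^\dagger$ with $v=(t^2,-t,1)^T$, and
$\eta a^\dagger v=-(1+t)(t,1)^T$. Shifting both $a^d$ and $a^s$ by a small matrix $E$
gives $\delta\Sigma(t)=-t(E\eta a^\dagger+a\eta E^\dagger)$, so that
\beq
\delta\det\Sigma(t)=-2t(1+t)\,\re\left[t^3E_{11}+t^2(E_{12}-E_{21})
+t(E_{31}-E_{22})+E_{32}\right].
\eeq
The bracket is an arbitrary cubic polynomial. Any four distinct values $t\ne0,-1$
therefore give independent relations at this point, and hence at a generic point.
Equation~(\ref{count}) with $n=2$ and $k=3$ gives $R_1=4$, so {\em these four
relations form a complete set}.

One form of the result has a simple interpretation. At a general symmetric point
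the adjugate of $c\eta c^\dagger$ is $-v_cv_c^\dagger$, where $c^\dagger v_c=0$ and
hence $a^\dagger v_c=b^\dagger v_c$. Therefore
\beq\label{adj}
{\rm Tr}\left[({\rm adj}\,\Sigma_c)(\Sigma_a-\Sigma_b)\right]={\cal O}(\eps^2)~.
\eeq
The equality $\Sigma_a=\Sigma_b$ was obtained for pseudoscalars in
Ref.~\cite{Gronau:2013} by neglecting the rare decays $(c)$. For vector mesons it
holds without this approximation in the polarization state $v_c$, which the rare
decays themselves determine.

We turn to the pseudoscalar decays, for which $k=1$ and the $\Sigma_m$ are numbers.
Let $W$ be the $2\times2$ matrix with rows $b$ and $c$, and let
$w=b\eta c^\dagger$. In the symmetry limit
\beq\label{Gram}
W\eta W^\dagger=\begin{pmatrix}\Sigma_b&w\\w^*&\Sigma_c\end{pmatrix}~,
\qquad2\,\re\,w=\Sigma_b+\Sigma_c-\Sigma_a~.
\eeq
Taking the determinant, we find in this limit
\beq\label{Kallen}
{\cal K}\equiv(\Sigma_b+\Sigma_c-\Sigma_a)^2-4\Sigma_b\Sigma_c
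=4|\det W|^2-4(\im\,w)^2~.
\eeq
Let $W^q$ have rows $b^q$ and $c^q$. By (\ref{first}),
$|\det W^d\det W^s|=|\det W|^2+{\cal O}(\eps^2)$.

Both factors are measurable. The final states in $(b)$ and $(c)$ are CP eigenstates.
Their time-dependent asymmetries determine $\xi=e^{-i\phi}\bar A/A$, where $\phi$ is
the mixing phase and we neglect CP violation in mixing. Equivalently they determine
the unit vector
\beq
(C,S,A^{\Delta\Gamma})=\frac{(1-|\xi|^2,\;2\,\im\,\xi,\;-2\,\re\,\xi)}{1+|\xi|^2}~.
\eeq
Denote by $\theta_q$ the angle between the vectors of the decays $b^q$ and $c^q$,
which have the same parent meson, and let $\Gamma=(|A|^2+|\bar A|^2)/2$. Since
$|\det G|=1$, we have for both $q=d$ and $q=s$
\beq
|\det W^q|^2=|A_b^qA_c^q|^2\,|\xi^q_b-\xi^q_c|^2
=4\Gamma^q_b\Gamma^q_c\sin^2(\theta_q/2)~.
\eeq
Equations (\ref{Sigma}) and (\ref{Kallen}) then give
\beq\label{bound}
{\cal K}\le16\sqrt{\Gamma^d_b\Gamma^s_b\Gamma^d_c\Gamma^s_c}\;
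\sin\frac{\theta_d}{2}\sin\frac{\theta_s}{2}+{\cal O}(\eps^2)~.
\eeq
{\em The six decays to charged pions and kaons obey an inequality which is free of
first order U-spin breaking and requires no value for a CKM or mixing phase.}

The inequality is sharp. Given $\Sigma_a,\Sigma_b,\Sigma_c$ and a value of $|\det W|$
with ${\cal K}\le4|\det W|^2$, Eqs.~(\ref{Gram}) and (\ref{Kallen}) can be solved for
$w$. The resulting Hermitian matrix has determinant $-|\det W|^2\le0$, and so is of
the form $W\eta W^\dagger$. Every such set of values is therefore realized.

Nor can the inequality be supplemented by an equality. Suppose that $F$ is a
relation through first order among the sixteen observables of these decays: six
rates, six direct asymmetries and four phases $\arg\xi$. Its differential vanishes
on the variations of $b,c,a',b',c'$ in (\ref{first}). It therefore depends only on
\beq
e=\delta a^d+\delta a^s-\delta b^d-\delta b^s+\delta c^d+\delta c^s\in{\mathbb C}^2~.
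\eeq
It also vanishes on unobservable rephasings. Those of the two decays $(a)$ give
$e=iaH\eta$ with $H\in{\mathfrak t}_d+{\mathfrak t}_s$. On Hermitian matrices the
kernel of $H\mapsto aH$ is spanned by $zz^\dagger$, where $az=0$. For generic $a$
this matrix lies outside ${\mathfrak t}_d+{\mathfrak t}_s$. By (\ref{three}) these
$e$ then fill the three-dimensional space $\re(e\eta a^\dagger)=0$. The overall phase
of $b^d$ gives $e=ib$, for which $\re(e\eta a^\dagger)=\im\,w$ is generically
nonzero. Hence the differential vanishes on all of ${\mathbb C}^2$, a contradiction.
{\em No relation among the sixteen observables, linear or not, holds through first
order, even if the CKM matrix is known.}

\begin{table}
\caption{Rounded central values for the pseudoscalar decays of
Table~\ref{tab:modes}~\cite{PDG}, used for illustration only.\label{tab:data}}
\begin{center}
\begin{tabular}{c c c c c c c}\hline\hline
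&$a^d$&$a^s$&$b^d$&$b^s$&$c^d$&$c^s$\\ \hline
Branching fraction ($10^{-6}$)&5.9&20&5.4&27&0.08&0.72\\
Direct CP asymmetry&0.22&$-0.083$&0.31&$-0.16$&--&--\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

The large direct asymmetry in $B_s\to K^+K^-$ has been discussed in terms of
exchange and annihilation amplitudes~\cite{FJV} and of large U-spin
breaking~\cite{puzzle}. The bound (\ref{bound}) offers a way to test the first
explanation. Neglecting lifetime and width differences, the values in
Table~\ref{tab:data} give $\Sigma_a\simeq3.0$ and $\Sigma_b\simeq6.0$ in units of a
branching fraction of $10^{-6}$. The bound becomes
\beq
9-18\,\Sigma_c+\Sigma_c^2\lesssim46\,\sin(\theta_d/2)\sin(\theta_s/2)~.
\eeq
If the direct asymmetries of the rare decays are small, the product of sines must be
at least about $0.2$. This number is only indicative, since it includes neither
experimental errors nor second order terms.

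\section{U-spin breaking at higher orders\label{sec:higher}}

We now prove the theorem. Moving all $2n$ doublets to the final state changes
amplitudes only by signs~\cite{GGS}, which do not affect $\Delta$. Channels are then
labeled by $x=(x_1,\dots,x_{2n})$, where $x_i=\pm1$ is twice the value of $U_3$ for
doublet $i$ and $\sum_ix_i=0$. Mesons in identical doublets are distinguished by
their momenta, and the $k$ amplitudes are taken not to be related by Bose symmetry.

Functions of $x$ are wave functions with $U_3=0$. With the product
$\langle f,g\rangle=\sum_xf(x)g(x)$, real functions decompose into orthogonal spaces
$V_U$ of total U-spin $U=0,\dots,n$, with dimensions
\beq\label{dU}
d_U=\binom{2n}{n-U}-\binom{2n}{n-U-1}~,\qquad d_0=C_n~.
\eeq
We denote the projectors by $\Pi_U$ and apply this notation entry by entry to
complex matrices. The space $V_n$ consists of the constants. Since $l$ insertions of
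$\bar ss-\bar dd$ carry U-spin $l,l-2,\dots$, the general expansion is~\cite{GGS}
\beq\label{expansion}
M(x;\eps)=\sum_{U=0}^n\eps^U M^{(U)}(x;\eps^2)~,\qquad M^{(U)}\in V_U~,
\eeq
with otherwise arbitrary coefficients.

Let $P_l$ be the space of polynomials in $x$ of degree at most $l$, with $P_{-1}=0$.
We need two standard facts. First, $x_i$ is a component of a vector operator, so
\beq\label{WE}
P_l\,V_U\subset\bigoplus_{|U'-U|\le l}V_{U'}~.
\eeq
Hadron masses depend on the channel through $\eps x_i$. The coefficient of $\eps^l$
in a phase space factor thus lies in $P_l$ and has parity $(-1)^l$ under $x\to-x$.
Such factors preserve the form (\ref{expansion}).

Second, consider a product over $l$ disjoint pairs of indices,
\beq\label{h}
h=(x_{i_1}-x_{j_1})\cdots(x_{i_l}-x_{j_l})~.
\eeq
It describes $l$ pairs coupled to singlets, with the remaining doublets totally
symmetric, and so lies in $V_{n-l}$. These products span $V_{n-l}$, which is
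irreducible under permutations. Together with (\ref{WE}) applied to the constants,
this gives
\beq\label{P}
P_l=V_n\oplus V_{n-1}\oplus\dots\oplus V_{n-l}~.
\eeq

We begin with the highest U-spin component. Choose a real orthonormal basis
$f_\alpha$ of $V_0$ and write $M_0(x)=\sum_\alpha f_\alpha(x)N_\alpha$, with $C_n$
arbitrary $k\times2$ matrices $N_\alpha$. Under (\ref{gauge}), with a different
$H(x)$ in each channel, the variation of $\Pi_nM$ at $M_0$ is proportional to
$iT\eta$, where
\beq\label{T}
T=\sum_xM_0(x)H(x)=\sum_\alpha N_\alpha H_\alpha~,\qquad
H_\alpha=\langle f_\alpha,H\rangle~.
\eeq
The $H_\alpha$ are arbitrary Hermitian matrices. {\em For generic $M_0$, the real
linear map $(H_\alpha)\mapsto T$ from ${\mathbb R}^{4C_n}$ to ${\mathbb R}^{4k}$ has
maximal rank.}

It suffices to give one example. For $k=C_n$ let $N_\alpha$ have columns
${\bf e}_\alpha$ and $Q{\bf e}_\alpha$, where $Q=D+iZ$,
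$D={\rm diag}(1,2,\dots,C_n)$ and $Z$ is the cyclic shift matrix. Write
\beq
H_\alpha=\begin{pmatrix}r_\alpha&z_\alpha\\z^*_\alpha&u_\alpha\end{pmatrix}~,
\qquad T=(r+Qz^*,\;z+Qu)~,
\eeq
where $r$ and $u$ are real columns and the asterisk denotes complex conjugation.
If $T=0$ then $z=-Qu$ and $r=QQ^*u$. The imaginary part of the last equation is
$(ZD-DZ)u=0$. For $C_n\ge2$ this commutator has exactly one nonzero entry in each
row and column. Hence $u=z=r=0$ and the map is bijective. Adding rows to the
$N_\alpha$ keeps it injective, and deleting rows keeps it surjective. This covers
all $k$.

The negative parts of the theorem follow at once. Let $F$ hold through order $p$.
The amplitudes $M_0+Y$ with small $Y\in V_0$, and $M_0+\eps^lY$ with $Y\in V_l$, are
of the form (\ref{expansion}). Consequently
\beq\label{necessary}
dF=0\quad\mbox{on }V_l\mbox{ for all }l\le p~.
\eeq
For $p\ge n$ this means $dF=0$. For $p=n-1$ the differential depends only on the
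variation of $\Pi_nM$, and it vanishes on the transformations (\ref{gauge}). When
$k\le C_n$ these produce every such variation, so again $dF=0$.

From now on let $k\ge C_n$. Choose $M_0$ such that the map (\ref{T}) is injective
and each $M_0(x)$ has rank two. The second condition is also generic, since for each
$x$ some product (\ref{h}) with $l=n$ is nonzero. We claim that for Hermitian $H(x)$
and $0\le l\le n$,
\beq\label{inject}
H\in P_l~,\quad H\notin P_{l-1}\qquad\Longrightarrow\qquad\Pi_l(M_0H)\ne0~.
\eeq
By (\ref{P}) there is a product $h$ of $l$ factors with $\langle h,H\rangle\ne0$.
Pair the remaining $2n-2l$ indices, and let $g\in P_{n-l}$ be the corresponding
product of differences. Wherever $h\ne0$ the remaining $x_i$ sum to zero. By
permutation symmetry, the average of $g^2$ over all pairings is a positive constant
there. Some pairing thus gives
\beq
\langle hg,\,gH\rangle=\langle hg^2,H\rangle\ne0~.
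\eeq
Since $hg\in V_0$, the function $gH$ has a nonzero singlet component. Injectivity of
(\ref{T}) implies $\Pi_n(gM_0H)\ne0$. By (\ref{WE}), $M_0H$ must then have a
component with $U\ge l$. It has none with $U>l$, which proves (\ref{inject}).

We use (\ref{inject}) to separate observable from unobservable variables without
mixing orders in $\eps$. Let ${\mathfrak h}_l$ be the space of Hermitian $H(x)$
belonging to $V_{n-l}\subset P_l$. Its real dimension is $4d_{n-l}$. The map
$H\mapsto\Pi_l(iM_0H\eta)$ embeds it in the space of $k\times2$ matrices with entries
in $V_l$. Choose a real linear complement ${\cal S}_l$ of the image, so that
\beq\label{dimS}
\dim{\cal S}_l=4(k\,d_l-d_{n-l})~.
\eeq
Now write
\beq\label{chart}
M=\Big(M_0+\sum_{l=0}^ns_l\Big)\exp\Big(i\sum_{l=0}^nH_l\,\eta\Big)~,\qquad
s_l\in{\cal S}_l~,\quad H_l\in{\mathfrak h}_l~.
\eeq
Assign weight $l$ to the variables $y_l=(s_l,H_l)$. By (\ref{WE}), a monomial of
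total weight $j$ in the expansion of (\ref{chart}) contains only U-spins $U\le j$.
The derivative at $y=0$ is therefore block triangular, and its diagonal blocks are
invertible by the choice of ${\cal S}_l$. Thus the $y_l$ are analytic coordinates on
the space of all amplitudes near $M_0$. The surfaces of constant $s$ are the orbits
(\ref{gauge}). By the constant rank property of Sec.~\ref{sec:matrix}, {\em the
$s_l$ are analytic functions of the measured matrices $\Delta(x)$, and determine
these matrices.}

It remains to show that amplitudes of the form (\ref{expansion}) have
\beq\label{orders}
y_l={\cal O}(\eps^l)~.
\eeq
We prove $y_l={\cal O}(\eps^{\min(l,j)})$ by induction on $j$. The variables $y_0$
alone parametrize all symmetric amplitudes near $M_0$. Hence $y_l$ vanishes at
$\eps=0$ for $l\ge1$, which is the case $j=1$. Assume the statement for some
$j\ge1$. For $U\ge j+1$, Eq.~(\ref{chart}) gives
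\beq\label{triangular}
\Pi_UM=\sum_{l\ge U}B_{Ul}(y_0)\,y_l+{\cal N}_U~.
\eeq
Here $B_{UU}(y_0)$ is invertible for small $y_0$. Each monomial in ${\cal N}_U$ has
total weight at least $U$ and contains at least two factors of positive weight. If
one factor has weight $j$ or more, it is ${\cal O}(\eps^j)$ and another is
${\cal O}(\eps)$. Otherwise the order of the monomial is at least its total weight.
In both cases it is ${\cal O}(\eps^{j+1})$. So is the left-hand side, by
(\ref{expansion}). Solving (\ref{triangular}) successively for $U=n,n-1,\dots,j+1$
gives $y_U={\cal O}(\eps^{j+1})$, which completes the induction.

By (\ref{orders}), the components of $s_{p+1},\dots,s_n$ are independent relations
holding through order $p$. Any other such relation is a function of the $s_l$. By
(\ref{necessary}) its differential is a combination of $ds_{p+1},\dots,ds_n$.
Therefore
\beq
R_p=\sum_{l=p+1}^n4(k\,d_l-d_{n-l})~.
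\eeq
Inserting (\ref{dU}), both sums telescope and yield (\ref{count}). This completes
the proof of the theorem.

The same argument applies when CP-averaged rates and interference terms are used as
well. One restricts $H(x)$ to ${\mathfrak t}_d$ or ${\mathfrak t}_s$ according to the
channel. Within this restricted space one takes ${\mathfrak h}_l$ to be a complement
of the elements of $P_{l-1}$ among those of $P_l$, so that (\ref{inject}) still
applies. Reflected channels have $f_\alpha(-x)=(-1)^nf_\alpha(x)$, and hence each
$H_\alpha$ ranges independently over ${\mathfrak t}_d+{\mathfrak t}_s$. For
$k\ge C_n$ and a known CKM matrix, the number of relations through order $n-1$
becomes $4k-3C_n$.

\section{Three-body and four-body decays to charged pions and kaons
\label{sec:multi}}

The four three-body $B^+$ decays studied in Ref.~\cite{Gronau:2013} give the six
momentum assignments in the last column of Table~\ref{tab:modes}. Let ${\cal A}_1$
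and ${\cal A}_0$ be the symmetry-limit amplitudes in which the two positive mesons
have U-spin one and zero. They are respectively even and odd under exchange of the
two momenta. With a suitable choice of signs,
\beq
a=2{\cal A}_1~,\qquad b={\cal A}_1-{\cal A}_0~,\qquad c=-{\cal A}_1-{\cal A}_0~,
\eeq
so that (\ref{first}) holds. Take the $k$ amplitudes to be partial waves of the
neutral pair at a fixed invariant mass. Since $C_2=2$, the CP rate differences of
one or two waves obey no relation through first order. {\em The CP rate differences
of the $S$, $P$ and $D$ waves obey the four cubic relations (\ref{cubic}).} Each
further wave adds four relations. Only phases between waves of the same pair in the
same channel are needed.

Four-body decays $B^0,B_s\to(h^+h^-)(h^+h^-)$, where each $h$ is a pion or a kaon,
involve six doublets and twenty flavor assignments. Here $C_3=5$, and for $k\ge5$
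\beq
R_1=24k-56~,\qquad R_2=4k-20~.
\eeq
Fix two unequal pair masses and project each pair on $S$ and $P$ waves. This gives
$k=6$ amplitudes, one each for $SS$, $SP$ and $PS$ and three for two $P$ waves.
{\em Their CP rate differences obey 88 relations through first order, four of which
are also free of second order U-spin breaking.} These four are the components of
$s_3$, obtained by inverting (\ref{chart}). We have not reduced them to a closed
form like (\ref{cubic}).

Applying these results will take some care. The expansion in $\eps$ at fixed
invariant mass is unreliable near thresholds and near narrow resonances such as the
$\phi$. The relations (\ref{cubic}) lose sensitivity when one of the three pairs has
much smaller amplitudes than the others, as expected for the vector meson decays
$(c)$. Finally, the equalities require angular or partial-wave analyses of all
channels in a common convention. We have not compared them with data.

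\section{Conclusion}

The absence of linear relations among CP asymmetries beyond the U-spin limit does
not leave these asymmetries unconstrained. Two-body decays to charged vector mesons,
and three partial waves in three-body $B^+$ decays, obey four cubic relations which
are violated only at second order. Two-body decays to charged pions and kaons admit
no equality of this accuracy. They obey instead the sharp inequality (\ref{bound}),
which can be tested by measuring CP asymmetries in $B^0\to K^+K^-$ and
$B_s\to\pi^+\pi^-$. For $2n$ doublets, relations among CP rate differences reach the
maximal order $n-1$ precisely when the number of interfering amplitudes exceeds the
number $C_n$ of U-spin invariant amplitudes. Equation~(\ref{count}) then counts them
at every order.

\end{document}
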